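\documentclass[10pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{rems}[theorem]{Remarks}

\newcommand{\HH}{\mathrm{H}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\title[A simpler proof of a theorem of Brunebarbe and Cadorel]{Varieties supporting a variation of Hodge structure: a simpler proof of a theorem of Brunebarbe and Cadorel}
\author{Claude}
\date{Autonomous unpublished manuscript}

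\begin{document}

\begin{abstract}
Brunebarbe and Cadorel showed that a generically immersive period map on the complement of a normal crossing divisor in a compact complex manifold forces the logarithmic canonical bundle to be big, and the logarithmic cotangent bundle to be big and weakly positive. We prove this in the same generality without singular Morse inequalities, regularization of currents or singular metrics on bundles of higher rank. Cutting off the metric of the Griffiths line bundle shows that the manifold is Moishezon, and Nadel's vanishing theorem then gives all three conclusions.
\end{abstract}

\maketitle

\section{Introduction}

This note contains a simpler proof of the following theorem of Brunebarbe and Cadorel \cite[Theorem 1.1]{BC}, which extends results of Zuo \cite{Zuo} and Brunebarbe \cite{Bru}. The original proof goes through Popovici's volume formula for arbitrarily singular metrics on non-K\"ahler manifolds. Here the sections come from Nadel's vanishing theorem, and the reduction to the projective case comes from Demailly's classical criterion for a \emph{smooth} metric.

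\begin{theorem}[Brunebarbe--Cadorel]\label{main}
Let $D$ be a normal crossing divisor in a compact complex manifold $X$. Suppose that $U=X-D$ carries a complex polarized variation of Hodge structure, and that its period map is an immersion at some point. Then
\begin{enumerate}
\item the line bundle $K_X(D)=\det\Omega^1_X(\log D)$ is big;
\item the vector bundle $\Omega^1_X(\log D)$ is weakly positive and big.
\end{enumerate}
\end{theorem}

Manifolds are connected, and $n=\dim X\geq 1$. Bigness of a vector bundle $\cA$ means that $\liminf_k h^0(X,\Sym^k\cA)/k^{n+\rk\cA-1}>0$. On a projective manifold, $\cA$ is \emph{weakly positive} over a dense Zariski-open set if, given an ample line bundle $\cL$ and an integer $a\geq1$, the global sections of $\Sym^{ab}\cA\otimes\cL^b$ generate it on that set for some $b\geq 1$. This is Viehweg's definition \cite[Definition 1.2]{Vie}; the wording of \cite{BC} allows $\cL$ to be big, and we treat such twists in the Appendix. A bundle on a Moishezon manifold is weakly positive if its pull-back to some smooth projective modification is weakly positive over some dense Zariski-open set.

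\begin{rems}
\begin{enumerate}
\item As in \cite{BC}, the monodromy is arbitrary and $X$ need not be K\"ahler. We obtain both assertions at once, by showing that $\Omega^q_X(\log D)$ is big and weakly positive for $1\leq q\leq n$. For projective $X$, bigness in every degree is due to Rapion \cite[Theorem 1.1]{Rap}, who follows the method of \cite{BC}.
\item The proof in \cite{BC} quotes curvature results from \cite{GS, Pet, Lu, BKT}, the weak positivity theorem of P\u aun and Takayama \cite{PT}, and Popovici's extension \cite{Pop} of Boucksom's volume formula \cite{Bou}. None of these is invoked below. The main saving is the last one, whose proof combines Bonavero's singular form of Demailly's Morse inequalities with a regularization of currents with mass control, itself based on the Ohsawa--Takegoshi theorem and an atomization lemma for measures.
\item We keep from \cite{BC} the use of the Hodge metric and of the Ahlfors--Schwarz lemma along $D$. The curvature computation with the Higgs field is standard, see e.g.\ \cite[\S3]{CD}. Lemma \ref{linear}(2) is a matrix version of the extremal argument of Brunebarbe, Klingler and Totaro \cite[Lemma 1.4]{BKT}, and we pass to exterior powers as in \cite{Rap}. Proposition \ref{sections} is known in substance \cite{Bou, PT}; we prove it by the usual method of creating isolated poles \cite{Dem12}.
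\end{enumerate}
\end{rems}

The natural metrics on the bundles of Theorem \ref{main} are singular wherever the period map fails to be immersive, and the Schwarz lemma gives no upper bound for their curvature. Such singularities are harmless on a projective manifold, but hard to handle on a general one. We therefore prove first that $X$ is Moishezon, using a different bundle: the Griffiths line bundle, whose metric is smooth on all of $U$ and whose curvature is bounded by the Poincar\'e metric.

A \emph{chart} will be an open set $V\simeq\Delta^n$ of $X$ in which $D=\{z_1\cdots z_r=0\}$, with $r\geq0$. With $dd^c=\frac{i}{2\pi}\partial\bar\partial$, the Poincar\'e metric of $V-D$ is $\omega_P=dd^c\psi_P$, where
\[ \psi_P=-\sum_{j\leq r}\log(-\log|z_j|^2)-\sum_{j>r}\log(1-|z_j|^2). \]
A semipositive $(1,1)$-form $\omega$ on $U$ has \emph{Poincar\'e growth} if $X$ is covered by charts in which $\omega\leq C\omega_P$ for some constant $C$.

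\begin{theorem}\label{criterion}
Let $D$ be a normal crossing divisor in a compact complex manifold $X$, and let $L$ be a holomorphic line bundle on $X-D$ with a smooth hermitian metric. If its Chern form $\omega$ is semipositive, is positive definite at some point and has Poincar\'e growth, then $X$ is Moishezon.
\end{theorem}

The proof starts from a $\log\log$ bound for the potential of $\omega$, which is taken from Deng \cite[\S3.1]{Den} and Cadorel--Deng \cite[\S2.4]{CD}, where $X$ is K\"ahler. What we add is that this bound allows one to multiply the potential by a cut-off function without losing the Poincar\'e bound on the curvature. The control of masses then reduces to dominated convergence.

\section{Proofs}

\subsection{Preliminaries on the curvature of the Hodge metric}

For an endomorphism $A$ of a finite-dimensional hermitian space, put $|A|^2=\tr(A^*A)$ and $\mu(A)=[A^*,A]$.

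\begin{lem}\label{linear}
\begin{enumerate}
\item There is $c>0$, depending only on the dimension, such that $|\mu(A)|\geq c|A|^2$ for all nilpotent $A$.
\item Every non-zero vector space $\mathfrak a$ of commuting nilpotent endomorphisms contains an element $A$ such that $[A^*,B]\neq0$ for all $B\in\mathfrak a-\{0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
A normal nilpotent endomorphism is zero, so (1) follows by compactness. For (2), let $A$ minimize $|\mu|$ on the unit sphere of $\mathfrak a$, and let $m=|\mu(A)|>0$. Suppose that $B\in\mathfrak a$ commutes with $A^*$. Then $\mu(A+tB)=\mu(A)+t^2\mu(B)$ for real $t$, and the two terms are orthogonal, since $\tr(\mu(A)\mu(B))=\tr([B,\mu(A)]B^*)=0$. After changing the sign of $B$ we may assume $\mathrm{Re}\langle A,B\rangle\geq0$. For $t>0$, minimality gives
\[ m^2+t^4|\mu(B)|^2\geq m^2|A+tB|^4\geq m^2(1+2t^2|B|^2). \]
Letting $t\to0$ shows that $B=0$.
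\end{proof}

Consider a complex polarized variation of Hodge structure on $U$, with underlying smooth bundle $E=\bigoplus E^p$. Multiplying the polarization by $(-1)^p$ on $E^p$ gives the Hodge metric. The flat connection is $\nabla+\theta+\theta^*$, where $\nabla$ is unitary and preserves each $E^p$, and $\theta$ is a $(1,0)$-form sending $E^p$ to $E^{p-1}$. The map $v\mapsto\theta_v$ from $T_U$ to $\End E$ is the differential of the period map, and its values are nilpotent. Sorting the flatness equation by degree and type shows that $\nabla$ is the Chern connection of a holomorphic structure on $E$, that $\theta$ is holomorphic, and that
\begin{equation}\label{flat}
[\theta_v,\theta_w]=0,\qquad \Theta_E(w,\bar w)=[\theta_w^*,\theta_w],
\end{equation}
where $\Theta$ denotes Chern curvature; see \cite{Gri} or \cite[\S4]{Sim}. By \eqref{flat} and the Jacobi identity, $\Theta_{\End E}(w,\bar w)\theta_v=-[\theta_w,[\theta_w^*,\theta_v]]$. Hence
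\begin{equation}\label{end}
\langle\Theta_{\End E}(w,\bar w)\theta_v,\theta_v\rangle=-|[\theta_w^*,\theta_v]|^2=-|[\theta_v^*,\theta_w]|^2.
\end{equation}
We also recall that a nowhere vanishing holomorphic section $s$ of any hermitian bundle satisfies
\begin{equation}\label{log}
(\partial\bar\partial\log|s|^2)(\xi,\bar\xi)=\frac{|(\nabla_\xi s)^\perp|^2-\langle\Theta(\xi,\bar\xi)s,s\rangle}{|s|^2},
\end{equation}
where $\perp$ denotes the component orthogonal to $s$.

Set $\|v\|=|\theta_v|$, and let $\omega=\frac{i}{2\pi}\tr(\theta\wedge\theta^*)\geq0$ be the corresponding $(1,1)$-form. Let $Z$ be the analytic subset of $U$ where $\theta:T_U\to\End E$ is not injective. On $U_0=U-Z$, the seminorm $\|\cdot\|$ is a hermitian metric, with curvature $\Theta_T$.

\begin{prop}\label{hodge}
\begin{enumerate}
\item The form $\omega$ is the Chern form of the Griffiths line bundle $L=\bigotimes_p(\det E^p)^{\otimes p}$.
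\item It has Poincar\'e growth.
\item At each point of $U_0$ one has $\Theta_T(w,\bar w)\leq0$ for all $w$, and there is a vector $v$ such that $\langle\Theta_T(w,\bar w)v,v\rangle<0$ for all $w\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $G$ be multiplication by $p$ on $E^p$, so that $[\theta_w,G]=\theta_w$. Then
\[ \Theta_L(w,\bar w)=\tr(G[\theta_w^*,\theta_w])=\tr(\theta_w^*[\theta_w,G])=|\theta_w|^2. \]

(2) Let $f:\Delta\to U$ be holomorphic and $\lambda=\|f'\|^2$. Apply \eqref{log} to the section $\theta_{f'}$ of $f^*\End E$. By \eqref{end} and Lemma \ref{linear}(1), $\partial_t\partial_{\bar t}\log\lambda\geq c^2\lambda$ wherever $\lambda>0$. The Ahlfors--Schwarz lemma states that this inequality implies $\lambda\leq 2c^{-2}(1-|t|^2)^{-2}$. Taking for $f$ the universal coverings of the coordinate discs and punctured discs of a chart, we get $\omega\leq C\omega_P$ in each coordinate direction. These directions are $\omega_P$-orthogonal, so $\omega\leq nC\omega_P$.

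(3) Over $U_0$ the tangent bundle is a holomorphic subbundle of $\End E$. Curvature decreases in subbundles, so \eqref{end} gives $\langle\Theta_T(w,\bar w)v,v\rangle\leq-|[\theta_v^*,\theta_w]|^2$. Now apply Lemma \ref{linear}(2) to the image of $\theta$.
\end{proof}

\subsection{Preliminaries on singular metrics on line bundles}

We write a singular metric on a line bundle locally as $e^{-\psi}$, and call $\psi$ a \emph{psh weight} if these local functions are plurisubharmonic and not identically $-\infty$. The multiplier ideal $\cI(\psi)$ consists of the holomorphic germs $f$ for which $|f|^2e^{-\psi}$ is locally integrable.

\begin{theorem}[Nadel, see {\cite[5.7 and 5.11]{Dem12}}]\label{nadel}
Let $\psi$ be a psh weight on a line bundle $N$ over a complex manifold $Y$. Then $\cI(\psi)$ is coherent. If $Y$ is projective and $P$ is an ample line bundle, then $\HH^1(Y,K_Y\otimes P\otimes N\otimes\cI(\psi))=0$.
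\end{theorem}

For a vector bundle $\cA$, let $\bP(\cA)$ be the bundle of lines in $\cA^\vee$ and $\pi$ its projection, so that $\pi_*\cO(k)=\Sym^k\cA$.

\begin{prop}\label{sections}
Let $\cA$ be a vector bundle on a projective manifold $S$ of dimension $n$, and let $\varphi$ be a psh weight on $\cO(1)\to\bP(\cA)$.
\begin{enumerate}
\item If $\varphi$ is locally bounded over a dense Zariski-open set $S_0\subset S$, then $\cA$ is weakly positive over $S_0$.
\item If $\varphi$ is smooth and strictly psh near some point, then $\cA$ is big.
\end{enumerate}
\end{prop}

\begin{proof}
Put $Y=\bP(\cA)$ and $d=\dim Y$. As $K_Y^{-1}$ is $\pi$-ample, there is a very ample line bundle $H$ on $S$ such that $K_Y^{-1}\otimes\pi^*H$ is ample. Theorem \ref{nadel} then yields:
\begin{itemize}
\item[$(*)$] if $\psi$ is a psh weight on a line bundle $N\to Y$, every section of $N\otimes\pi^*H$ on a connected component of the subscheme defined by $\cI(\psi)$ extends to $Y$.
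\end{itemize}

(1) Let $x\in S_0$, and let $(s_j)$ be a basis of the sections of $H$ vanishing at $x$. For $k\geq0$, take $N=\cO(k)\otimes\pi^*H^n$ and $\psi=k\varphi+n\,\pi^*\log\sum|s_j|^2$. Near the fibre $\pi^{-1}(x)$ we have $\psi=n\log|z|^2+O(1)$, where $z$ are coordinates on $S$ centred at $x$, so there $\cI(\psi)$ is the ideal of this fibre. By $(*)$,
\begin{equation}\label{generation}
\Sym^k\cA\otimes H^{n+1}\ \text{ is generated on $S_0$ by global sections, for all }k\geq0.
\end{equation}
Given $\cL$ ample and $a\geq 1$, choose $b$ with $\cL^b\otimes H^{-n-1}$ globally generated, and take $k=ab$.

(2) Let $\zeta$ be coordinates centred at the given point $y$, on a ball where $\varphi$ is smooth and strictly psh. Let $\tau$ be a smooth function with compact support in this ball, equal to $1$ near $y$. For small $\varepsilon>0$, the weight $\varphi'=\varphi+\varepsilon\tau\log|\zeta|^2$ is still psh. For large $k$, the ideal $\cI(k\varphi')$ equals $\mathfrak m_y^{\lfloor k\varepsilon\rfloor-d+1}$ near $y$, so $(*)$ gives
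\[ h^0(S,\Sym^k\cA\otimes H)\geq\binom{\lfloor k\varepsilon\rfloor}{d}\sim\frac{\varepsilon^d}{d!}\,k^d. \]
Vanishing on a smooth divisor $S'\in|H|$ imposes only $O(k^{d-1})$ conditions on these sections, because $\dim\pi^{-1}(S')=d-1$. Hence $\cA$ is big.
\end{proof}

\subsection{Proof of Theorem \ref{criterion}}

For a smooth real $(1,1)$-form $\beta$ on $X$, let $M(\beta)$ be the integral of $\beta^n$ over the set where $\beta$ has at most one negative eigenvalue. It is continuous under uniform convergence of $\beta$, since the signature can only jump where $\beta^n=0$. We use the following form of the solution of the Grauert--Riemenschneider conjecture.

\begin{theorem}[Demailly {\cite[Th\'eor\`eme 0.8]{Dem85}}]\label{demailly}
If the Chern form $\beta$ of a smooth hermitian metric on a holomorphic line bundle over a compact complex manifold satisfies $M(\beta)>0$, then the manifold is Moishezon.
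\end{theorem}

Every smooth closed real $(1,1)$-form with integral de Rham class is such a Chern form \cite[V.13.9]{DemBook}. So it is enough to find a smooth closed $\beta$ with rational class and $M(\beta)>0$.

Cover $X$ by finitely many charts $V$ in which $\omega\leq C\omega_P$. We say that a form on $U=X-D$ is $O(g)$ if, for each $V$ and each compact $K\subset V$, its $\omega_P$-norm on $K-D$ is at most a constant times $g$. Thus $\omega$ and all smooth forms on $X$ are $O(1)$. Note that $\int_{K-D}\omega_P^n<\infty$.

\medskip
\noindent\emph{Step 1: cut-off functions.}
Let $\sigma$ be the canonical section of $\cO_X(D)$. Choose a smooth metric with $\ell:=-\log|\sigma|^2\geq e$, and put $\rho=\log\ell\geq1$. In a chart, $\ell$ differs from $-\sum_{j\leq r}\log|z_j|^2$ by a smooth function. Hence $d\ell=O(\ell)$ and $dd^c\ell=O(1)$ on $U$, so $d\rho$ and $dd^c\rho$ are $O(1)$. Fix a smooth $\chi:\bR\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $R\geq1$, the function $\chi_R=\chi(\rho/R)$ has compact support in $U$, and uniformly in $R$,
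\begin{equation}\label{cutoff}
d\chi_R\text{ and }dd^c\chi_R\text{ are }O(1/R)\text{ and are supported in }\{\rho\leq2R\}.
\end{equation}

\medskip
\noindent\emph{Step 2: the potential.}
Since $\omega=O(1)$ and the Poincar\'e volume is finite, $\omega$ is integrable on $X$ and defines a positive current $T=\lim\chi_R\,\omega$. It is closed, because $d(\chi_R\,\omega)=d\chi_R\wedge\omega=O(1/R)$. Patching local psh potentials with a partition of unity, we write $T=\alpha+dd^cu$, where $\alpha$ is a smooth closed real $(1,1)$-form on $X$, and $u$ is bounded above and smooth on $U$. We claim that
\begin{equation}\label{potential}
u=O(\rho),\qquad du=O(\rho).
\end{equation}

In a chart $V$, write $\alpha=dd^cg$ with $g$ smooth. The function $\psi_P$ is psh on all of $V$ and $T$ has no mass on $D$, so $T\leq C\,dd^c\psi_P$ as currents on $V$. Therefore $C\psi_P-g-u$ agrees on $V-D$ with a psh function on $V$, and is bounded above on compact subsets of $V$. As $\psi_P=O(\rho)$, this proves the first estimate.

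For the second, let $x\in K-D$, and let $f:\Delta\to V-D$ be the universal covering of a coordinate disc or punctured disc through $x$, with $f(0)=x$. It is a local isometry for the Poincar\'e metrics. By the Schwarz--Pick lemma, it maps $B=\{|t|\leq1/2\}$ into a compact subset of $V$ depending only on $K$. On $B$ we have $\rho\circ f\leq\rho(x)+C$, since $d\rho=O(1)$. So $F=u\circ f$ is bounded there by $C\rho(x)$, and its Laplacian is bounded because $dd^cu=\omega-\alpha=O(1)$. The constants do not depend on $x$. The elementary interior estimate
\[ |dF(0)|\leq C\Big(\sup_B|F|+\sup_B|\partial_t\partial_{\bar t}F|\Big) \]
(see \cite[Theorem 3.9]{GT}) now bounds $du$ by $C\rho(x)$ in each coordinate direction. This proves \eqref{potential}.

\medskip
\noindent\emph{Step 3: dominated convergence.}
The form $\alpha_R=\alpha+dd^c(\chi_Ru)$ is smooth on $X$ and equals $\omega$ on $\{\rho<R\}$. On $U$,
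\[ \alpha_R=\chi_R\,\omega+(1-\chi_R)\alpha+u\,dd^c\chi_R+d\chi_R\wedge d^cu+du\wedge d^c\chi_R, \]
which is $O(1)$ uniformly in $R$, by \eqref{cutoff} and \eqref{potential}. Dominated convergence gives
\[ \lim_{R\to\infty}M(\alpha_R)=\int_U\omega^n>0. \]
Fix $R$ such that $M(\alpha_R)>0$.

\medskip
\noindent\emph{Step 4: rationality.}
The restriction map $\HH^2(X,\bR)\to\HH^2(U,\bR)$ is defined over $\bQ$, and it sends $[\alpha_R]$ to the rational class $[\omega]=c_1(L)$. Its kernel is the image of $\HH^2(X,U;\bR)\simeq\HH_{2n-2}(D,\bR)$, so it is spanned by the classes of the irreducible components $D_i$ of $D$. Thus $[\alpha_R]\in\HH^2(X,\bQ)+\sum\bR\,[D_i]$. If $\gamma_i$ is a smooth Chern form of $\cO_X(D_i)$, there are therefore arbitrarily small real numbers $\varepsilon_i$ for which $\beta=\alpha_R+\sum\varepsilon_i\gamma_i$ has rational class. When they are small enough, $M(\beta)>0$. \qed

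\subsection{Proof of Theorem \ref{main}}

By hypothesis $U_0\neq\emptyset$. Proposition \ref{hodge} and Theorem \ref{criterion} show that $X$ is Moishezon. By Moishezon's theorem \cite[Theorem 2.2.16]{MM}, there is a bimeromorphic holomorphic map $\nu:S\to X$ from a projective manifold. (If $X$ is projective, take $S=X$; Theorem \ref{criterion} is then not needed.)

Fix $1\leq q\leq n$ and let $\cA=\Omega^q_X(\log D)$. Over $U_0$, define a smooth weight on $\cO(1)\to\bP(\cA)$ by $\varphi_q=\log\|s\|^2$, where $s$ is a local frame of $\cO(-1)\subset\pi^*\Lambda^qT_X(-\log D)$.

The curvature of $\Lambda^qT_{U_0}$ is $\Theta_T$ acting as a derivation, so it is seminegative by Proposition \ref{hodge}(3). By \eqref{log}, $\varphi_q$ is psh. It is moreover strictly psh at some point above each $x\in U_0$. Indeed, take $v_1,\dots,v_q$ orthonormal at $x$, with $v_1$ as in Proposition \ref{hodge}(3), and evaluate \eqref{log} at $s=v_1\wedge\dots\wedge v_q$ on a vector $\xi\neq0$. If $w=\pi_*\xi\neq0$, the curvature term contributes $-\sum_i\langle\Theta_T(w,\bar w)v_i,v_i\rangle>0$. If $w=0$, the first term is the Fubini--Study metric of the fibre, which is positive.

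By Proposition \ref{hodge}(2), the fields $z_j\partial_j$ $(j\leq r)$ and $\partial_j$ $(j>r)$ of a chart have bounded norm on its compact subsets. So $\varphi_q$ is bounded above near every point of $\bP(\cA)$. By the Riemann extension theorem for psh functions, it extends first across $\pi^{-1}(Z)$ and then across $\pi^{-1}(D)$, to a psh weight on $\cO(1)$.

Next, $U_0$ is Zariski-open in $X$. Indeed, in local coordinates on $U$, the weight $\varphi_n$ is $\log|\theta_{\partial_1}\wedge\dots\wedge\theta_{\partial_n}|^2$, and this holomorphic section of $\Lambda^n\End E$ vanishes exactly on $Z$. As $|z|^{-2n}$ is not integrable at the origin, the zero set of the coherent ideal $\cI(n\varphi_n)\subset\cO_X$ meets $U$ exactly in $Z$. Hence $Z\cup D$ is analytic in $X$, and $S_0=\nu^{-1}(U_0)$ is Zariski-open in $S$.

The pull-back of $\varphi_q$ to $\bP(\nu^*\cA)$ is a psh weight. It is smooth over $S_0$, and it is strictly psh somewhere because $\nu$ is generically an isomorphism. By Proposition \ref{sections}, $\nu^*\cA$ is big and weakly positive over $S_0$. Since $\nu_*\cO_S=\cO_X$, the bundles $\Sym^k\cA$ and $\Sym^k\nu^*\cA$ have the same sections, so $\cA$ is big as well. The cases $q=n$ and $q=1$ are the two assertions of the theorem. \qed

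\section{Appendix}

This appendix is not used above. It concerns twists by a line bundle $\cL$ which is only big. In that case $\cL^b\otimes H^{-n-1}$ has a non-zero section for some $b\geq1$. By \eqref{generation}, for every $a\geq 1$ the bundle $\Sym^{ab}\nu^*\Omega^q_X(\log D)\otimes\cL^b$ is generated by global sections on $S_0$ away from the zeros of that section. So weak positivity also holds with big twists, on a dense Zariski-open set depending only on $\cL$. The definition in \cite{BC} should be read as allowing this dependence, for the following reason.

\begin{lem}
There is a projective surface $X$ satisfying the hypothesis of Theorem \ref{main} with $D=\emptyset$, and having the following property. For every vector bundle $\cA\neq0$ and every dense Zariski-open set $W\subset X$, there is a big line bundle $\cL$ such that $\Sym^b\cA\otimes\cL^b$ is generated on $W$ for no $b\geq1$.
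\end{lem}

\begin{proof}
Let $\Sigma$ be a smooth projective surface with infinitely many $(-1)$-curves, and let $C$ be a curve of genus $2$. Choose finite maps from $\Sigma$ and $C\times C$ to $\bP^2$, and let $X$ be a projective resolution of a dominant component of their fibre product. Uniformization gives a variation with immersive period map on $C\times C$, which we pull back to $X$.

Let $f:X\to\Sigma$ be the projection, and choose a $(-1)$-curve $F\not\subset f(X-W)$. An irreducible curve $\Gamma\subset X$ mapping onto $F$ meets $W$ and satisfies $f^*F\cdot\Gamma<0$. For $H$ ample and $m\geq0$, the bundle $\cL=H\otimes\cO_X(mf^*F)$ is big. For large $m$, the dual of $\cA\otimes\cL$ is ample on $\Gamma$, so all sections of $\Sym^b(\cA\otimes\cL)$ with $b\geq 1$ vanish along $\Gamma$.
\end{proof}

\end{document}
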